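\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\vec{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator*{\avg}{avg}

\title{One Rounding Lemma for Mildly Exponential Time Approximation\\
of Vertex Cover, Uniform Sparsest Cut and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a trade-off between time and
approximation due to Manurangsi and Trevisan. For every $r>1$, randomized time
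$\exp(n/2^{r^2})n^{O(1)}$ suffices for
\begin{itemize}
\item a $\left(2-\frac{1}{O(r)}\right)$-approximation of Vertex Cover, and
\item an $O(r)$-approximation of Uniform Sparsest Cut, Balanced Separator,
Min UnCut and Min 2CNF Deletion.
\end{itemize}
The original proof conditions a Sum-of-Squares solution repeatedly and then
invokes refined versions of the Arora--Rao--Vazirani structure theorem. Ours uses
neither step. All five algorithms come from one rounding lemma, which tosses a
coin to choose between two explicit formulas and is proved from scratch in about
a page.
\end{abstract}

\section{Introduction}

How much accuracy can an approximation algorithm buy with a small exponential
amount of time? For Uniform Sparsest Cut and Balanced Separator, polynomial time
gives the ratio $O(\sqrt{\log n})$ of Arora, Rao and Vazirani
(ARV)~\cite{ARV09}. Their structure theorem also gives this ratio for Min UnCut
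and Min 2CNF Deletion~\cite{ACMM05}, and the ratio $2-\Omega(1/\sqrt{\log n})$
for Vertex Cover~\cite{Kar09}. At the other extreme, exhaustive search solves all
five problems exactly in time $2^n n^{O(1)}$.

Manurangsi and Trevisan~\cite{MT18} interpolated between these extremes. Their
proof has three layers. First, a Sum-of-Squares solution is conditioned
adaptively, under the control of a potential function, until its undecided
variables form no large cluster. Second, a form of the ARV theorem for point sets
without large clusters is extracted from Lee's chaining argument~\cite{Lee05},
together with antipodal and directed variants. Third, four rounding procedures
are adapted to the conditioned solution. We show that a single elementary lemma
can do the work of the first two layers and most of the third.

\subsection{Our Results}

We reprove the main theorem of~\cite{MT18} in full.

\begin{theorem}[Main]\label{thm:main}
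Let $r>1$, possibly depending on $n$. In time $\exp(n/2^{r^2})n^{O(1)}$ one can
compute a $(2-1/O(r))$-approximation for Vertex Cover, and an
$O(r)$-approximation for each of Uniform Sparsest Cut, Balanced Separator,
Min UnCut and Min 2CNF Deletion.
\end{theorem}

Here $n$ counts vertices or variables. As in~\cite{MT18}, the algorithms are
randomized and succeed with probability at least $2/3$, and the guarantee for
Balanced Separator is bicriteria.

The proof assumes no version of the ARV theorem and no result of~\cite{MT18}. It
has no chaining, no concentration of measure and no potential function. It takes
for granted only the ellipsoid method, the polynomial-time solvability of 2SAT,
the Schur product theorem and the tail bound for one Gaussian variable. Taking
$r=\sqrt{\log n}$, it also proves the polynomial-time bounds quoted above.

\subsection{Other Related Works}

{\bf Rounding with Local Distributions.}
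Conditioning on a few variables is the method of~\cite{BRS11,RT12}. Charikar,
Makarychev and Makarychev~\cite{CMM10} built global $\ell_1$ embeddings from
local ones. Oveis Gharan and Trevisan~\cite{OT13} rounded Sherali--Adams
solutions that are nearly covered by a few small balls, by sampling a cut of the
centers. The first of our two formulas belongs to this line of work. Ball size as
the decisive parameter comes from~\cite{MT18}.

{\bf The ARV Theorem and Lipschitz Envelopes.}
The standard proofs of the ARV theorem chain matchings
together~\cite{ARV09,Lee05}; Rothvoss~\cite{Rot16} gives a streamlined version
based on expected maxima over neighborhoods. Our second formula applies McShane's
Lipschitz envelope~\cite{McS34} to a Gaussian projection. The closest work here
is that of Kolmogorov and Spalding-Jamieson~\cite[Lemma~20]{KS26}. In fast
algorithms for balanced separators, they approximate a Gaussian projection by the
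midpoint of two Lipschitz envelopes. The quantity $F_a-F_{-a}$ below is twice
such a midpoint, and we claim no priority for this construction or for its use in
place of chaining. We prove the one property we need directly, by monotonicity
along a line. Our contribution is the resulting rounding lemma, which applies to
an unconditioned solution, and the derivation of Theorem~\ref{thm:main} from it.

{\bf Reductions Among the Problems.}
Chleb\'ik and Chleb\'ikov\'a~\cite{CC07} reduced the approximation of Vertex
Cover to that of Min 2CNF Deletion; we give a short variant with exactly $n$
variables. The reduction from Balanced Separator to Sparsest Cut, and the idea of
first trying a distance function, go back to Leighton and Rao~\cite{LR99}.
Directed distances between literals are used in~\cite{ACMM05}. Repeating a
partial rounding until everything is assigned follows Kleinberg and
Tardos~\cite{KT02}. The powering in Section~\ref{sec:sc} is the usual tensoring
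of vector solutions, extended to local distributions.

{\bf Approximability.}
Before~\cite{MT18}, Bansal et al.~\cite{BCLNN17} obtained the ratio $2-1/O(r)$
for Vertex Cover in time $\exp(n/r^r)n^{O(1)}$. Recent preprints~\cite{Ope26}
state that it is NP-hard to approximate Vertex Cover within any constant below
two, and Min UnCut and Uniform Sparsest Cut within any constant. We do not use
these results.

\subsection*{Organization}
Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:prelim} sets
up the relaxation. The rounding lemma is in Section~\ref{sec:round} and the
algorithms are in Section~\ref{sec:alg}. Section~\ref{sec:open} closes with two
questions.

\section{Overview of Technique}\label{sec:overview}

Let $m=2^{\Theta(r^2)}$. We can afford a relaxation that provides a distribution
on every set of about $2n/m$ variables, as well as unit vectors $v_a$ and a
metric $d$. We want a random real function $h$ that stretches distances by $O(r)$
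in expectation and separates each far pair $a,b$ by a constant with constant
probability. Which construction separates $a$ from $b$ depends on the sizes of
the small balls around them.

{\bf One Ball Has More Than $m$ Points.}
A random set $S$ of $2n/m$ points is likely to hit this ball, say at $u$. Sample
the values of $S$ and let $h$ be the conditional expectation given these values.
This does not stretch distances in expectation. It separates $a$ from $b$ because
the known value of $u$ is correlated differently with them.

{\bf Both Balls Have at Most $m$ Points.}
Project on a Gaussian vector $g$, clip the projections at $\pm O(\sqrt{\log m})$,
and take the least $O(\sqrt{\log m})$-Lipschitz function above the clipped
values. Its value at $a$ is a maximum attained inside the ball around $a$, where
most likely nothing was clipped. Now slide $g$ in the direction $v_a-v_b$. Every
projection in the ball around $a$ rises at a constant rate, and every projection
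in the ball around $b$ falls. Hence the difference of the two maxima moves at a
constant rate, and it is unlikely to be near zero.

Both constructions have small stretch on \emph{all} pairs, so we can choose
between them by a coin toss. The algorithm never looks for clusters and never
tries to remove them.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Relaxation}

We use the Sherali--Adams relaxation~\cite{SA90} with one semidefinite constraint
of size $n\times n$.

\begin{definition}
Let $k\ge3$. A \emph{$k$-local solution} gives a distribution of
$(X_i)_{i\in S}\in\{\pm1\}^S$ for each $S\subseteq[n]$ with $|S|\le k$, such that
the distributions agree on common variables and the matrix
$(\E[X_iX_j])_{i,j\in[n]}$ is positive semidefinite.
\end{definition}

Every assignment in $\{\pm1\}^n$ gives such a solution. Probabilities and
expectations that involve at most $k$ variables are well defined and obey the
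usual rules.

The \emph{literals} are $\pm1,\dots,\pm n$, with $X_{-i}=-X_i$. Semidefiniteness
gives unit vectors with $v_{-a}=-v_a$ and $\ip{v_a}{v_b}=\E[X_aX_b]$ for all
literals $a,b$. Define
\[
d(a,b)=\Pr[X_a\ne X_b],\qquad \dd(a,b)=\Pr[X_a=1,\ X_b=-1].
\]
Since $k\ge3$, $d$ satisfies the triangle inequality. Also $d(-a,-b)=d(a,b)$,
$d(a,-a)=1$, and
\begin{equation}\label{eq:identities}
\ip{v_a}{v_b}=1-2d(a,b),\qquad 4\dd(a,b)=2d(a,b)+\E X_a-\E X_b .
\end{equation}

For the rest of the paper, let $C$ be a large absolute constant and put
\[
m=\lceil 2^{Cr^2}\rceil,\qquad k=\lceil 2n/m\rceil+2 .
\]
We may assume $r^2\le\log_2 n$, since beyond that value the claimed time bound is
polynomial and the claimed ratio only gets weaker.

{\bf Solving the Relaxation.}
The number of probabilities in a $k$-local solution is
$N\le 2^k\sum_{j\le k}\binom nj\le n^{O(1)}(em)^{2n/m}$. In the coordinates
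$\E\prod_{i\in S}X_i$, $1\le|S|\le k$, the solutions form a convex set given by
linear inequalities and one semidefinite constraint. This set lies in the cube of
radius $1$ and contains the cube of radius $1/(n2^k)$, both centered at the
origin. So the ellipsoid method~\cite{GLS88} finds, in time $N^{O(1)}$, a
feasible solution minimizing any of our linear objectives to within an additive
$1/2$. All other steps also take time $N^{O(1)}$; as usual, we treat Gaussian
sampling and real arithmetic in the rounding as exact. For large enough $C$ and
every $r>1$,
\[
N^{O(1)}=\exp\bigl(O(n\log m/m)\bigr)n^{O(1)}\le\exp(n/2^{r^2})n^{O(1)} .
\]
It therefore remains to analyze the approximation ratios.

\subsection{The Problems}

For a graph $G=(V,E)$ and $\emptyset\ne A\subsetneq V$, let $\partial A$ be the
set of edges leaving $A$, and let
$\Phi(A)=|\partial A|/\min\{|A|,|V\setminus A|\}$.

{\bf Vertex Cover.} Find a smallest set of vertices that meets every edge.

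{\bf Uniform Sparsest Cut.} Minimize $\Phi(A)$.

{\bf Balanced Separator.} A cut is \emph{$c$-balanced} if each side has at least
$cn$ vertices. Fix constants $0<c'<c\le1/2$ with $c'\le1/3$. The output must be
$c'$-balanced, and its value $\Phi$ is compared with the best $c$-balanced cut.

{\bf Min UnCut.} Find a cut that leaves the fewest edges uncut.

{\bf Min 2CNF Deletion.} Find an assignment that violates the fewest clauses of a
given 2CNF formula.

\section{Every Solution Is Easy to Round}\label{sec:round}

Write $x_+=\max\{x,0\}$, and set
\[
\tau=\sqrt{2\ln(16m)},\qquad L=20\tau,\qquad K=4L=O(r).
\]

\begin{lemma}[Rounding Lemma]\label{lem:round}
Given a $k$-local solution, one can sample in time $N^{O(1)}$ real numbers $h_a$,
one for each literal, with $h_{-a}=-h_a$ and the following properties.
\begin{enumerate}
\item[(i)] $\E(h_a-h_b)_+\le K\,\dd(a,b)$ for all $a,b$. In particular,
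$\E|h_a-h_b|\le K\,d(a,b)$.
\item[(ii)] If $d(a,b)\ge2/5$, then $\Pr\bigl[|h_a-h_b|\ge1/5\bigr]\ge1/40$.
\end{enumerate}
\end{lemma}

\begin{proof}
Toss a fair coin.

\emph{Heads.} Draw $\lceil2n/m\rceil$ independent uniform literals, and let $S$
be the set of their variables. Sample $\sigma$ from the local distribution on
$S$, and put
\[
h_a=\E\bigl[X_a\mid (X_i)_{i\in S}=\sigma\bigr].
\]

\emph{Tails.} Draw a standard Gaussian vector $g$, and let $z_u$ be the point of
$[-\tau,\tau]$ nearest to $\ip{g}{v_u}$. With $u$ ranging over all literals, put
\[
F_a=\max_u\bigl(z_u-L\,d(a,u)\bigr),\qquad h_a=F_a-F_{-a}+L\,\E X_a .
\]
In both cases $h_{-a}=-h_a$.

\emph{Proof of (i).} On heads, fix $S$. The variables of $S$, $a$ and $b$ number
at most $k$, so they have a joint distribution, under which $h_a-h_b$ is the
conditional expectation of $X_a-X_b$. By Jensen's inequality,
\[
\E(h_a-h_b)_+\le\E(X_a-X_b)_+=2\dd(a,b).
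\]
On tails, the triangle inequality gives $|F_a-F_b|\le L\,d(a,b)$, and likewise
for $-a,-b$. By~\eqref{eq:identities}, for every $g$,
\[
h_a-h_b\le 2L\,d(a,b)+L(\E X_a-\E X_b)=K\,\dd(a,b).
\]
The second statement in (i) follows from $d(a,b)=\dd(a,b)+\dd(b,a)$.

\emph{Proof of (ii).} For a literal $x$ let $B(x)=\{u:d(x,u)\le1/10\}$, so that
$B(-x)=-B(x)$. Fix $a,b$ with $d(a,b)\ge2/5$. For every $u\in B(a)$,
\begin{equation}\label{eq:key}
\E[X_u(X_a-X_b)]=\ip{v_u}{v_a-v_b}=2\bigl(d(u,b)-d(u,a)\bigr)
\ge2\bigl(d(a,b)-2d(u,a)\bigr)\ge\tfrac25 .
\end{equation}
The same holds with $a$ and $b$ exchanged. This inequality drives both cases.

\emph{Case 1: one of $B(a),B(b)$ has more than $m$ elements}, say $B(a)$. Suppose
the coin shows heads. With probability at least $1-1/e>1/2$, some drawn literal
$u$ lies in $B(a)$. Fix such an $S$. Then $X_u$ is determined by $\sigma$, so
\[
\E|h_a-h_b|\ge\E[X_u(h_a-h_b)]=\E[X_u(X_a-X_b)]\ge\tfrac25 .
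\]
Since $|h_a-h_b|\le2$, it is at least $1/5$ with probability at least $1/10$. The
overall probability is at least
$\frac12\cdot\frac12\cdot\frac1{10}=\frac1{40}$.

\emph{Case 2: both have at most $m$ elements.} Suppose the coin shows tails. The
maximum defining $F_x$ is attained in $B(x)$, because the term of any
$u\notin B(x)$ is less than $\tau-L/10=-\tau\le z_x$. Consider the unclipped
versions
\begin{align*}
G_x(g)&=\max_{u\in B(x)}\bigl(\ip{g}{v_u}-L\,d(x,u)\bigr),\\
H(g)&=G_a(g)+G_{-b}(g)-G_b(g)-G_{-a}(g)+L(\E X_a-\E X_b).
\end{align*}
We have $h_a-h_b=H(g)$ unless $|\ip{g}{v_u}|>\tau$ for some
$u\in B(a)\cup B(b)$. This exception has probability at most
$2m\cdot2e^{-\tau^2/2}=1/4$.

Let $w=v_a-v_b$. By~\eqref{eq:key}, $\ip{v_u}{w}\ge2/5$ on $B(a)$ and on $B(-b)$,
while $\ip{v_u}{w}\le-2/5$ on $B(b)$ and on $B(-a)$. Hence
\[
H(g+tw)\ge H(g)+\tfrac85t\qquad\text{for all $g$ and all $t\ge0$}.
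\]
As $\|w\|\le2$, the function $H$ increases at rate at least $4/5$ along every
line parallel to $w$. On each such line, the points with $|H|<1/5$ lie in an
interval of length $1/2$. Given the component of $g$ orthogonal to $w$, its
coordinate along this line is a standard Gaussian, whose density is below $1/2$.
So $\Pr[|H(g)|<1/5]\le1/4$. Altogether, $|h_a-h_b|\ge1/5$ with probability at
least $\frac12(1-\frac14-\frac14)=\frac14$.
\end{proof}

\section{The Algorithms}\label{sec:alg}

Only Uniform Sparsest Cut and Min 2CNF Deletion need the rounding lemma. For each
of them we solve the relaxation, sample $h$ and apply thresholds. The other three
problems reduce to these two without increasing $n$. Theorem~\ref{thm:main}
follows by combining Propositions~\ref{prop:vc} and~\ref{prop:bs} with
Theorems~\ref{thm:sc} and~\ref{thm:cnf}.

\subsection{Vertex Cover}

\begin{proposition}\label{prop:vc}
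One call to a $\rho$-approximation for Min 2CNF Deletion on $n$ variables, plus
polynomial time, gives a $(2-1/\rho)$-approximation for Vertex Cover on $n$
vertices.
\end{proposition}

\begin{proof}
Take a maximal matching $M$. Its endpoints form a cover of size $2|M|$, and
$|M|\le\OPT$. Form the clauses
\[
x_u\vee x_v\quad(uv\in E),\qquad
\neg x_u\vee\neg x_v\quad(uv\in M),\qquad
\neg x_u\quad(u\text{ unmatched}).
\]
The indicator of an optimal cover violates exactly $\OPT-|M|$ clauses.
Conversely, an assignment violating $t$ clauses gives a cover of size at most
$|M|+t$: take the true vertices and add one endpoint of each uncovered edge. So
the call yields a cover of size at most $|M|+\rho(\OPT-|M|)$. The smaller of our
two covers has size at most
\[
\Bigl(1-\frac1\rho\Bigr)2|M|+\frac1\rho\bigl(|M|+\rho(\OPT-|M|)\bigr)
=\Bigl(1-\frac1\rho\Bigr)|M|+\OPT\le\Bigl(2-\frac1\rho\Bigr)\OPT.\qedhere
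\]
\end{proof}

\subsection{Balanced Separator}

\begin{proposition}\label{prop:bs}
At most $n$ calls to a $\rho$-approximation for Uniform Sparsest Cut on induced
subgraphs give an $O(\rho)$-approximation for Balanced Separator.
\end{proposition}

\begin{proof}
Let $\beta$ be the least number of edges in a $c$-balanced cut. Start with
$A=\emptyset$. While $|A|<c'n$, find an approximate sparsest cut of
$G[V\setminus A]$ and add its smaller side to $A$. At each call, both sides of
the optimal $c$-balanced cut still have at least $(c-c')n$ vertices outside $A$.
So we cut at most $\rho\beta/((c-c')n)$ edges per added vertex, and at the end
$|\partial A|\le\rho\beta/(c-c')$. At that point $|A|\ge c'n$ and
$|V\setminus A|\ge(1-c')n/2\ge c'n$. Thus $\Phi(A)=O(\rho\beta/n)$, while every
$c$-balanced cut has $\Phi\ge2\beta/n$.
\end{proof}

We repeat each randomized call $O(\log n)$ times and keep the best cut, so that
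all calls succeed with probability at least $2/3$.

\subsection{Uniform Sparsest Cut}\label{sec:sc}

\begin{theorem}\label{thm:sc}
Uniform Sparsest Cut has an $O(r)$-approximation running in time $N^{O(1)}$.
\end{theorem}

\begin{proof}
Let $V=[n]$. We may assume that $G$ is connected, since otherwise a component is
optimal. Write $\avg_{i,j}$ for the average over all $n^2$ ordered pairs of
vertices. For a nonconstant $f:V\to\R$, let
\[
R(f)=\frac{\sum_{ij\in E}|f_i-f_j|}{\avg_{i,j}|f_i-f_j|}.
\]
For a cut $A$, $R(\mathbf 1_A)$ lies between $n\Phi(A)/2$ and $n\Phi(A)$. The
numerator and denominator of $R(f)$ are the integrals over $t$ of those of the
sets $\{i:f_i>t\}$, so one of these threshold cuts has ratio at most $R(f)$. Let
$\lambda^*=\min_A R(\mathbf 1_A)$, which lies in $[2,n^2/2]$. It suffices to find
$f$ with $R(f)=O(r\lambda^*)$.

\paragraph{Step I: Solving the Relaxation.}
By trying $O(\log n)$ powers of two, we may assume that we know
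$\lambda\in[2\lambda^*,4\lambda^*]$. Let $D=\avg_{i,j}d(i,j)$, and minimize
$\sum_{ij\in E}d(i,j)-\lambda D$ over $k$-local solutions. A cut $A$ attaining
$\lambda^*$ has value at most $-|\partial A|\le-1$. So we find a solution of
value at most $-1/2$ (a guess for which we do not is discarded). It satisfies
\[
\sum_{ij\in E}d(i,j)\le\lambda D,\qquad D\ge\frac1{2\lambda}\ge\frac1{4n^2}.
\]

\paragraph{Step II: Trying a Distance Function.}
Choose a vertex $o$ with $\nu:=\avg_i d(i,o)\le D$, and let $f_i=d(i,o)$. Since
$d(i,j)\le f_i+f_j$, every pair satisfies
\[
d(i,j)\le\frac D2+2D\cdot\mathbf 1[d(i,j)\ge D/2]+|f_i-\nu|+|f_j-\nu| .
\]
Let $p$ be the fraction of pairs with $d(i,j)\ge D/2$. Averaging, and using
$\avg_i|f_i-\nu|\le\avg_{i,j}|f_i-f_j|$, we get
\[
D/2\le2Dp+2\avg_{i,j}|f_i-f_j| .
\]
If $p<1/8$, then $\avg_{i,j}|f_i-f_j|\ge D/8$. As $|f_i-f_j|\le d(i,j)$, this
gives $R(f)\le8\lambda$ and we are done. So assume $p\ge1/8$.

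\paragraph{Step III: Powering and Rounding.}
Let $q$ be the least odd integer with $q\ge2/D$; then $q\le4/D\le16n^2$. Replace
each local distribution by that of the coordinatewise product of $q$ independent
samples from it. This preserves consistency and raises each moment to the $q$-th
power. By the Schur product theorem, entrywise powers of a positive semidefinite
matrix are positive semidefinite, so we obtain a new $k$-local solution. Its
distances are
\[
d'(i,j)=\frac{1-(1-2d(i,j))^q}{2}\le q\,d(i,j),
\]
where the inequality is a union bound over the $q$ samples. Because $q$ is odd,
$d(i,j)\ge D/2$ implies $d'(i,j)\ge(1-e^{-2})/2>2/5$.

Apply Lemma~\ref{lem:round} to the new solution and restrict $h$ to $V$. By (i),
the numerator of $R(h)$ has expectation at most $Kq\lambda D\le4K\lambda$. By
(ii), the fraction $Z\in[0,1]$ of pairs with $|h_i-h_j|\ge1/5$ has
$\E Z\ge1/320$, so $\Pr[Z\ge1/640]\ge1/640$. By Markov's inequality, with
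probability at least $1/1280$ this event occurs and the numerator is at most
$1280\cdot4K\lambda$. The denominator is at least $Z/5$, so then
$R(h)=O(K\lambda)=O(r\lambda^*)$. We repeat a constant number of times and output
the best threshold cut seen.
\end{proof}

\subsection{Minimum 2CNF Deletion and Minimum UnCut}

\begin{theorem}\label{thm:cnf}
Min 2CNF Deletion and Min UnCut have $O(r)$-approximations running in time
$N^{O(1)}$.
\end{theorem}

\begin{proof}
An edge $ij$ is uncut exactly when one of the clauses $x_i\vee x_j$ and
$\neg x_i\vee\neg x_j$ is violated, and they are never both violated. So it is
enough to treat Min 2CNF Deletion. Satisfiable formulas are solved in polynomial
time, so assume $\OPT\ge1$.

\paragraph{Step I: Solving the Relaxation.}
Write each clause as an implication $a\Rightarrow b$ between literals; a unit
clause $b$ becomes $-b\Rightarrow b$. Reading $1$ as true, find a $k$-local
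solution with $\sum_{a\Rightarrow b}\dd(a,b)\le\OPT+1/2$.

\paragraph{Step II: Rounding Repeatedly.}
In each round, draw a fresh $h$ from Lemma~\ref{lem:round}, always using the same
solution, and an independent uniform $\theta\in(0,1/10)$. Make true every literal
$a$ with $h_a>\theta$ whose variable is still unassigned. This is consistent
because $h_{-a}=-h_a$. Since $d(a,-a)=1$, property (ii) gives $|h_a|\ge1/10$ with
probability at least $1/40$. So a given variable is unassigned at the start of
round $t$ with probability at most $(39/40)^{t-1}$.

Suppose that $a$ ends up true and $b$ false, and consider the first round that
assigns either of their variables. In that round, either $h_a>\theta\ge h_b$ or
$h_a\ge-\theta>h_b$. Thus $\theta$ or $-\theta$ lies in $[h_b,h_a]$. In any given
round, independently of earlier rounds, this has probability at most
$10\,\E(h_a-h_b)_+\le10K\dd(a,b)$. Hence
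\[
\Pr[a\Rightarrow b\text{ is violated}]
\le\sum_{t\ge1}(39/40)^{t-1}\cdot10K\,\dd(a,b)=400K\,\dd(a,b).
\]
The expected number of violated clauses is therefore at most $600K\cdot\OPT$. By
Markov's inequality and a union bound, with probability at least $2/3$ the
process ends within $O(\log n)$ rounds and violates $O(r)\cdot\OPT$ clauses.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:open}

The trade-off of~\cite{MT18} comes from two estimates. A sample of $O(n/m)$
points is likely to hit a given ball with more than $m$ points, and $m$ standard
Gaussians are likely to stay below $O(\sqrt{\log m})$ in absolute value. The
first estimate sets the running time, and the second sets the ratio.

Two questions seem natural. Our algorithms store all local distributions; can the
same trade-off be achieved in polynomial space? Also, Lemma~\ref{lem:round}
combined with powering handles one distance scale at a time. Can the scales be
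combined to give an $O(r)$-approximation for Non-uniform Sparsest Cut in the same
time, an extension proposed in~\cite{MT18}?

\end{document}
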